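# Inertia on Drinfeld modules by Artin–Schreier duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a Drinfeld $A$-module with stable reduction over a local field $K$, uniformized by a module $\psi$ of good reduction and a lattice $M\subset K$. Mornev and Pink determined the image of inertia, and of its ramification filtration, on the modified adelic Tate module of $\varphi$. Their result rests on the perfectness of a local Kummer pairing.

We give a short proof of both theorems. Perfectness is obtained as the Pontryagin dual of the normal form for Artin–Schreier equations, without local class field theory. The comparison of $\psi$ with its reduction is obtained as the limit of an eventually constant sequence, without power series in the inverse Frobenius.

**Contents.** 1. Introduction · 2. The setup · 3. The Tate module and the Kummer pairing · 4. Perfectness in the basic case · 5. Passage to the reduction · 6. The image of inertia · 7. Some further consequences

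## 1. Introduction

For an elliptic curve with split multiplicative reduction, inertia acts on the $\ell$-adic Tate module through the Kummer theory of the Tate period. A Drinfeld module with stable reduction also has periods, but dividing them produces wildly ramified extensions. The resulting action of inertia was determined by Mornev and Pink [MP]. The purpose of this article is to derive their description from ordinary Artin–Schreier theory.

Let $K$ be a local field of characteristic $p$ whose residue field $k$ has $p^d$ elements. Let $J$ be the largest abelian quotient of exponent $p$ of its inertia group, with ramification subgroups $J^i$. Let $P$ be the group of principal parts of the perfection of $K$. It is a module over $R:=k[\tau]$, and even over $R^\circ:=k[\tau^{\pm1}]$, with an increasing filtration $W_i$. A Drinfeld $A$-module $\psi$ of good reduction has a modified adelic Tate module $T^\circ_{\rm ad}(\psi)$ and a Kummer pairing $P\times J\to T^\circ_{\rm ad}(\psi)$. All these objects are defined below.

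The main result of [MP] has two halves. The first concerns the *basic* Drinfeld module $\bar\omega\colon\mathbb F_p[s]\to R$, $s\mapsto\tau^d$. Its Kummer pairing induces an isomorphism

$$J\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_{R^\circ}\bigl(P,\,T^\circ_{\rm ad}(\bar\omega)\bigr)\tag{1.1}$$

which carries $J^i$ to the annihilator of $W_i$. This is [MP, Thm. 6.11] (see Theorem 4.3).

The second half concerns an arbitrary $\psi$ and a finitely generated $A$-submodule $M\subset P$. The pairing yields a homomorphism

$$\rho_M\colon J\longrightarrow\operatorname{Hom}_A\bigl(M,\,T^\circ_{\rm ad}(\psi)\bigr).\tag{1.2}$$

When $M$ is the period lattice of $\varphi$, this describes the action of inertia on $T^\circ_{\rm ad}(\varphi)$. There is a canonical automorphism $\chi$ of $P$ that intertwines the reduction of $\psi$ with $\psi$, and one sets $\overline M:=R\cdot\chi^{-1}(M)$. Then $\rho_M(J)$ is free of rank $d\cdot\operatorname{rank}_R\overline M$ over the completed group ring $\mathbb F_p[[\operatorname{Gal}(\bar k/k)]]$ and has finite index in an explicit direct summand. It is open exactly when $\operatorname{rank}_R\overline M=\operatorname{rank}_AM$. Moreover, the groups $\rho_M(J^i)$ are governed by the filtration $\overline M\cap W_i$. These are the results [MP, 12.3–12.7] (see Theorem 6.3).

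Our proof rests on three observations.

First, the kernels of *all* nonzero elements of $R$ form an inverse system. By the pigeonhole principle, the torsion modules of any Drinfeld module over $k$ are cofinal in it. So all these Drinfeld modules have the same Tate module $T$ and the same Kummer pairing $[\ ,\ )$ (see Proposition 3.6).

Second, the trace identifies $T$ with the Pontryagin dual of $\bar k$, and

$$\gamma\longmapsto\bigl\langle c,[\xi,\gamma)\bigr\rangle\quad\text{is the Artin–Schreier character of }c\xi\tag{1.3}$$

(see Lemma 4.2). Thus (1.1), together with its filtration, is dual to the familiar normal form of an Artin–Schreier equation.

Third, on an algebraic closure of $K$ taken modulo its maximal ideal, the operator $\psi_a$ and its reduction $\bar\psi_a$ are surjective, have the same kernel, and agree on elements with small poles. Therefore $\psi_a^n\bar\psi_a^{-n}$ is a well-defined automorphism, whose value at any point is eventually independent of $n$. Its limit is $\chi$ (see Proposition 5.2).

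After this, $\rho_M$ is given by a triangular matrix from which everything can be read off. Section 7 is not needed for the main result. It recovers two more theorems of [MP] and describes $\rho_M(J)$ exactly, without reference to $\chi$ or $\overline M$.

Let us explain the relation with earlier work. Away from the residual characteristic, the vanishing of deep ramification subgroups and the openness for lattices of rank one are due to Mornev [Mo], who credits Pink with the argument for the former. The definitions and main statements here are those of [MP], as is the idea of passing to the reduction through $\chi$. Our Section 6 is a matrix form of their filtration argument.

What changes is the proof of the three inputs to that argument. The first observation replaces the comparison through the division algebra of fractions of $R$ in [MP, §10]. The second replaces the use of local reciprocity and the Hasse–Arf theorem in [MP, §6]. At the end of that section the authors note that the dual isomorphism can be obtained by Galois cohomology, but that they know no proof of (1.1) or of the filtration statement without class field theory. The third replaces the skew power series of [MP, §§8–9].

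The tools themselves are classical. The group $T$ is a form of Serre's fundamental group of $\mathbb G_a$, whose duality with $\bar k$ goes back to [Se1]. The construction of $\chi$ imitates the limit formulas for Teichmüller representatives and for the Koenigs linearization.

## 2. The setup

Write $K=k((\pi))$ with $|k|=p^d$, and $\mathcal O_K=k[[\pi]]$. Fix an algebraic closure $\Omega$, with valuation $v$ normalized by $v(\pi)=1$, valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. Inside $\Omega$ we have the extension $k_n/k$ of degree $n$, the fields $\bar k=\bigcup k_n$ and $K^{\rm nr}=\bigcup k_n((\pi))$, and the perfection $K^{\rm perf}$ of $K$.

Put $\Gamma:=\operatorname{Gal}(\Omega/K^{\rm perf})$, and let $I\subset\Gamma$ be the inertia group, that is, the subgroup fixing $\bar k$ pointwise. Let $J$ be the largest profinite abelian quotient of $I$ of exponent $p$. For an integer $i\ge0$ let $J^i\subset J$ be the image of the $i$-th ramification group in the upper numbering. Thus $J^0=J$.

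Let $\tau$ denote the $p$-th power map, and put

$$R:=k[\tau],\qquad R^\circ:=k[\tau^{\pm1}],\qquad s:=\tau^d,\qquad B:=\mathbb F_p[s].$$

The subring $B$ is central in $R^\circ$. As $k$ is perfect, the domain $R$ admits division with remainder on either side. Hence $R/fR$ is finite for $f\neq0$, every left ideal is principal, and every submodule of a finitely generated free left $R$-module is free.

Viewing $s$ as the Frobenius of $k$, we have

$$\Lambda:=\mathbb F_p[[\operatorname{Gal}(\bar k/k)]]=\varprojlim_n B/(s^n-1)=\prod_{\mathfrak q\ne(s)}B_{\mathfrak q}.$$

This ring is called $B^\circ_{\rm ad}$ in [MP]. Conjugation by $\Gamma$ makes $J$ a $\Lambda$-module.

We shall work in the groups

$$Q:=\Omega/\mathfrak m\ \supset\ \mathcal O/\mathfrak m=\bar k\qquad\text{and}\qquad P:=K^{\rm perf}/(K^{\rm perf}\cap\mathcal O).$$

Let $N$ be the set of positive integers prime to $p$. The monomials $\pi^{-jp^n}$ with $j\in N$ and $n\in\mathbb Z$ form a $k$-basis of $P$. So $P$ is a free $R^\circ$-module on the classes $\xi_j$ of $\pi^{-j}$ for $j\in N$. We set

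$$W_i:=\bigoplus_{j\in N,\ j<i}R^\circ\xi_j.$$

The next two lemmas are well known; see [Ax] for the first and [Se2, Ch. IV, §2, Ex. 5] for the second. We include their proofs.

**Lemma 2.1.** *The group $Q^\Gamma$ is the image of $K^{\rm perf}$. In particular $P=Q^\Gamma/k$.*

**Proof.** Suppose that $\xi\in\Omega$ satisfies $\sigma\xi-\xi\in\mathfrak m$ for all $\sigma\in\Gamma$. Choose a finite Galois extension $L/K^{\rm perf}$ containing $\xi$, and an element $y\in L$ of trace $1$. Every $y^{1/p^n}$ lies in $L$ and also has trace $1$. So we may assume that $v(y)+v(\sigma\xi-\xi)>0$ for all $\sigma\in\operatorname{Gal}(L/K^{\rm perf})$. Then $\operatorname{Tr}(y\xi)-\xi=\sum_\sigma\sigma(y)(\sigma\xi-\xi)$ lies in $\mathfrak m$. $\square$

Put $\wp:=\tau-1$. For $u\in K^{\rm nr}$ choose $\theta\in\Omega$ with $\wp(\theta)=u$, and set $\partial_u(\gamma):=\gamma\theta-\theta$ for $\gamma\in I$. Artin–Schreier theory [Se2, Ch. X, §3] says that $u\mapsto\partial_u$ identifies $K^{\rm nr}/\wp(K^{\rm nr})$ with the group of continuous characters $J\to\mathbb F_p$.

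**Lemma 2.2.**

*(a) Every continuous character $J\to\mathbb F_p$ equals $\partial_u$ for a unique finite sum $u=\sum_{j\in N}c_j\pi^{-j}$ with $c_j\in\bar k$.*

*(b) This character vanishes on $J^i$ if and only if $c_j=0$ for all $j\ge i$.*

**Proof.** By Hensel's lemma the integral elements of $K^{\rm nr}$ lie in $\wp(K^{\rm nr})$. Also $c\pi^{-pj}\equiv c^{1/p}\pi^{-j}$ modulo $\wp(K^{\rm nr})$. These two rules bring any $u$ into the stated form, without increasing its pole order. Uniqueness holds because a non-integral element of $\wp(K^{\rm nr})$ has valuation divisible by $p$. This proves (a).

For (b), suppose that $u\neq0$, say $u\in E:=k_n((\pi))$ and $v(u)=-j$ with $j\in N$. Then $v(\theta)=-j/p$. So $E(\theta)/E$ is totally ramified of degree $p$, with uniformizer $\varpi=\theta^a\pi^b$ for integers satisfying $pb-ja=1$. The generator $\theta\mapsto\theta+1$ of its Galois group multiplies $\varpi$ by $(1+\theta^{-1})^a$. As $p\nmid a$, this factor differs from $1$ by a unit times $\varpi^j$. Thus the only ramification break is $j$, in the lower and hence in the upper numbering.

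The upper numbering is compatible with quotients and with unramified base change [Se2, Ch. IV, §3]. So $\partial_u$ vanishes on $J^i$ exactly when $i>j$. $\square$

## 3. The Tate module and the Kummer pairing

Consider $f\in\mathcal O_K[\tau]$ whose leading coefficient is a unit. Let $\bar f\in R$ be its reduction and $\deg f$ its degree in $\tau$. Then

$$v(f\eta)=p^{\deg f}\,v(\eta)\qquad\text{whenever }v(\eta)<0.\tag{3.1}$$

So the kernel of $f$ on $Q$ lies in $\bar k$, where $f$ acts as $\bar f$. Writing $\ker\bar f$ for the finite kernel of $\bar f$ on $\bar k$, we get an exact sequence of $\Gamma$-modules

$$0\longrightarrow\ker\bar f\longrightarrow Q\xrightarrow{\ f\ }Q\longrightarrow0.\tag{3.2}$$

For $\xi\in Q^\Gamma$ and $\gamma\in I$, choose $\eta\in Q$ with $f\eta=\xi$ and put

$$\delta_f(\xi,\gamma):=\gamma\eta-\eta\ \in\ \ker\bar f.\tag{3.3}$$

Since $I$ acts trivially on $\bar k$, this is independent of $\eta$, is additive in both variables, and vanishes for $\xi\in k$. It is also continuous in $\gamma$, so it defines a pairing on $P\times J$. Replacing $\eta$ by $g\eta$, $h\eta$ or $\sigma\eta$ gives the rules

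$$\bar g\,\delta_{fg}(\xi,\gamma)=\delta_f(\xi,\gamma),\qquad \delta_f(h\xi,\gamma)=\bar h\,\delta_f(\xi,\gamma),\qquad \delta_f(\xi,\sigma\gamma\sigma^{-1})=\sigma\,\delta_f(\xi,\gamma).\tag{3.4}$$

Here $g\in\mathcal O_K[\tau]$ has unit leading coefficient, $h\in\mathcal O_K[\tau]$ commutes with $f$, and $\sigma\in\Gamma$.

Now let $A$ be the ring of elements of a global function field $F$ that are regular outside a fixed place. Let $\psi\colon A\to\mathcal O_K[\tau]$ be a Drinfeld module of good reduction, so that $\psi_a$ has unit leading coefficient for every $a\ne0$. Its reduction $\bar\psi\colon A\to R\subset\mathcal O_K[\tau]$ is again such a module. We write $(Q,\psi)$ and $(P,\psi)$ for $Q$ and $P$ with $A$ acting through $\psi$.

Following [MP, §§3–4], the *modified adelic Tate module* and the *local Kummer pairing* of $\psi$ are

$$T^\circ_{\rm ad}(\psi):=\operatorname{Hom}_A\bigl(F/A,(Q,\psi)\bigr)=\varprojlim_{a\neq0}\ker\bar\psi_a,\qquad [\xi,\gamma)_\psi:=\bigl(\delta_{\psi_a}(\xi,\gamma)\bigr)_a.$$

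The identification with the inverse limit is by evaluation at the elements $1/a$, using (3.2). In particular $T^\circ_{\rm ad}(\psi)=T^\circ_{\rm ad}(\bar\psi)$. By (3.4) the pairing is well defined, $A$-linear in $\xi$, and $\Lambda$-linear in $\gamma$.

**Definition 3.5.** Preorder $R\smallsetminus\{0\}$ by $f\le fg$, and use $g\colon\ker(fg)\to\ker f$ as transition map. Put

$$T:=\varprojlim_{f\in R\smallsetminus\{0\}}\ker f,\qquad[\xi,\gamma):=\bigl(\delta_f(\xi,\gamma)\bigr)_f\ \in\ T.$$

The component of $t\in T$ at $f$ is written $t_f$.

**Proposition 3.6.** *The projection $T\to T^\circ_{\rm ad}(\bar\psi)$ is an isomorphism of profinite $\Lambda$-modules. It carries $[\xi,\gamma)$ to $[\xi,\gamma)_{\bar\psi}$.*

**Proof.** For $f\ne0$ the additive map $A\to R/fR$ induced by $\bar\psi$ has infinite source and finite target. So $\bar\psi_a\in fR$ for some $a\neq0$. Thus $a\mapsto\bar\psi_a$ is a monotone map from the directed set $A\smallsetminus\{0\}$ with cofinal image, and the two limits agree. The last assertion holds by definition. $\square$

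From now on we identify $T^\circ_{\rm ad}(\psi)$ with $T$. The inclusion $B\subset R$ is itself a Drinfeld module, namely the basic module $\bar\omega$. So $T=\varprojlim_{0\ne b\in B}\ker b$, and $[\ ,\ )$ is the Kummer pairing of $\bar\omega$. As $B$ is central, the formula $(ht)_b:=ht_b$ makes $T$ a left $R^\circ$-module, and this action commutes with that of $\Lambda$. By (3.4) the pairing $[\xi,\gamma)$ is $R$-linear, and hence $R^\circ$-linear, in $\xi$.

**Lemma 3.7.** *The ring $A$ acts on $T^\circ_{\rm ad}(\psi)=T$ through $\bar\psi\colon A\to R$.*

**Proof.** It suffices to show that $(ht)_f=ht_f$ whenever $h\in R$ commutes with $f$. Choose a nonzero $b=fg$ in $B$. Since $h$ commutes with $b$ and $f$, it commutes with $g$. Hence $(ht)_f=ght_b=hgt_b=ht_f$. $\square$

## 4. Perfectness in the basic case

Every nonzero $b\in B$ divides some $s^m(s^n-1)$, because $B/(b)$ is finite. Moreover $s$ is bijective on $\bar k$, and $\ker(s^n-1)=k_n$. So the components $t_{s^n-1}$ identify $T$ with $\varprojlim k_n$, as in [MP, Lemma 6.9]. The transition map for $n\mid n'$ is $(s^{n'}-1)/(s^n-1)$, which is the trace $k_{n'}\to k_n$. Consequently

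$$\langle c,t\rangle:=\operatorname{Tr}_{k_n/\mathbb F_p}(c\cdot t_{s^n-1})\qquad(c\in k_n,\ t\in T)$$

does not depend on $n$, and it defines a pairing $\bar k\times T\to\mathbb F_p$.

**Proposition 4.1.**

*(a) This pairing identifies $T$ with the Pontryagin dual of the discrete group $\bar k$.*

*(b) The $\Lambda$-module $T$ is free of rank $d$, and $T/(s^n-1)T=k_n$.*

*(c) Every nonzero $h\in R^\circ$ acts on $T$ injectively and with finite cokernel.*

**Proof.** Part (a) is the limit of the nondegeneracy of the trace forms of the fields $k_n$.

By the normal basis theorem, $k_n$ is free of rank one over $k[s]/(s^n-1)$. The trace maps are surjective and $k[s]$-linear, so they send generators to generators. An inverse limit of nonempty finite sets is nonempty, so there is a compatible system of generators. It yields $T\cong k\otimes_{\mathbb F_p}\Lambda$ and proves (b).

The transpose of $h=\sum h_l\tau^l$ is the map $c\mapsto\sum(ch_l)^{p^{-l}}$ on $\bar k$. Up to a power of Frobenius this is a nonzero additive polynomial. It is therefore surjective with finite kernel, and (c) follows by duality. $\square$

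**Lemma 4.2.** *For all $c\in\bar k$, $\xi\in K$ and $\gamma\in I$ we have $\langle c,[\xi,\gamma)\rangle=\partial_{c\xi}(\gamma)$.*

**Proof.** Choose $n$ with $c\in k_n$, and $\eta\in\Omega$ with $\eta^{p^{nd}}-\eta=\xi$. Put $\theta:=\sum_{l=0}^{nd-1}(c\eta)^{p^l}$. Then $\wp(\theta)=(c\eta)^{p^{nd}}-c\eta=c\xi$, and so

$$\partial_{c\xi}(\gamma)=\gamma\theta-\theta=\operatorname{Tr}_{k_n/\mathbb F_p}\bigl(c\,(\gamma\eta-\eta)\bigr)=\langle c,[\xi,\gamma)\rangle.\qquad\square$$

**Theorem 4.3.** *The map $\gamma\mapsto[\ \cdot\ ,\gamma)$ is an isomorphism of profinite $\Lambda$-modules*

$$J\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_{R^\circ}(P,T).$$

*Under it, $J^i$ corresponds to the homomorphisms vanishing on $W_i$. In particular $J^i/J^{i+1}$ is zero if $p\mid i$. If $p\nmid i$, it is isomorphic to $T\cong\Lambda^d$ via $[\xi_i,\ \cdot\ )$.*

**Proof.** In the basis $(\xi_j)$ of $P$, the map reads

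$$J\longrightarrow T^N,\qquad\gamma\longmapsto\bigl([\xi_j,\gamma)\bigr)_{j\in N}.$$

It is continuous and $\Lambda$-linear. By Proposition 4.1(a) and Lemma 4.2, its Pontryagin dual sends $(c_j)\in\bigoplus_N\bar k$ to the character $\partial_u$ with $u=\sum c_j\pi^{-j}$. This is a bijection by Lemma 2.2(a), so our map is an isomorphism.

The closed subgroup $J^i$ is the common kernel of the characters that vanish on it. By Lemma 2.2(b), it therefore corresponds to the families in $T^N$ whose coordinates of index $j<i$ are zero. $\square$

## 5. Passage to the reduction

For $\varepsilon>0$ let $Q_\varepsilon\subset Q$ be the image of $\{\eta\in\Omega\mid v(\eta)>-\varepsilon\}$. This subgroup contains $\bar k$. For nonzero $b\in A$ the coefficients of $\psi_b-\bar\psi_b$ are divisible by $\pi$, so

$$\psi_b=\bar\psi_b\ \text{ on }Q_\varepsilon\qquad\text{for }\varepsilon=p^{-\deg\psi_b}.\tag{5.1}$$

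**Proposition 5.2.** *There is a unique $A$-linear map $\chi\colon(Q,\bar\psi)\to(Q,\psi)$ that is the identity on some $Q_\varepsilon$. It is bijective and commutes with $\Gamma$.*

**Proof.** Fix a nonconstant $a\in A$ and put $f:=\psi_a$, so that $\deg f>0$. By (3.2) the maps $f^n$ and $\bar f^n$ are surjective endomorphisms of $Q$ with the same kernel. So there is a unique additive automorphism $\chi_n$ of $Q$ with

$$\chi_n\circ\bar f^{\,n}=f^n.$$

By uniqueness it commutes with $\Gamma$.

Given $\xi\in Q$, choose elements $\eta_n\in Q$ with $\eta_0=\xi$ and $\bar f\eta_{n+1}=\eta_n$. Then $\chi_n(\xi)=f^n\eta_n$. By (3.1), each $Q_\varepsilon$ contains almost all $\eta_n$, and it contains all of them if it contains $\xi$. For large $n$, (5.1) therefore gives $f\eta_{n+1}=\eta_n$, and hence $\chi_{n+1}(\xi)=\chi_n(\xi)$. Let $\chi(\xi)$ be this eventual value.

The map $\chi$ is additive, commutes with $\Gamma$, and equals $\chi_0=\mathrm{id}$ on $Q_\varepsilon$ for $\varepsilon=p^{-\deg f}$. Exchanging $f$ and $\bar f$ shows that the $\chi_n^{-1}$ also stabilize at each point, and their limit is inverse to $\chi$. For $b\in A$ and large $n$, (5.1) gives

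$$\chi(\bar\psi_b\xi)=\chi_n(\bar f^{\,n}\bar\psi_b\eta_n)=f^n\bar\psi_b\eta_n=f^n\psi_b\eta_n=\psi_b\chi(\xi).$$

So $\chi$ is $A$-linear.

Finally, let $\chi'$ be any $A$-linear map that is the identity on some $Q_\varepsilon$. Then $\chi'(\xi)=f^n\chi'(\eta_n)=f^n\eta_n=\chi(\xi)$ for large $n$. $\square$

**Theorem 5.3.** *The map $\chi$ induces an isomorphism $(P,\bar\psi)\xrightarrow{\sim}(P,\psi)$, and*

$$[\chi(\xi),\gamma)_\psi=[\xi,\gamma)\qquad\text{for all }\xi\in P,\ \gamma\in J.$$

**Proof.** The first assertion follows from $P=Q^\Gamma/k$. For the second, lift $\xi$ to $Q^\Gamma$ and $\gamma$ to $I$. If $\bar\psi_a\eta=\xi$, then $\psi_a\chi(\eta)=\chi(\xi)$. As $\chi$ is the identity on $\bar k$, we get

$$\delta_{\psi_a}(\chi(\xi),\gamma)=\chi(\gamma\eta-\eta)=\gamma\eta-\eta=\delta_{\bar\psi_a}(\xi,\gamma).$$

Now apply Proposition 3.6. $\square$

**Remark 5.4.** In [MP, §9] the map $\chi$ is defined on $Q$ by the finite sum $\xi\mapsto\sum_{j\le0}x_j\xi^{p^j}$. Here $x=\sum x_j\tau^j$ is a series with coefficients in $\mathcal O_K$ satisfying $\psi_ax=x\bar\psi_a$ and $x\equiv1\bmod\pi$. The first condition makes that map $A$-linear, and the second makes it the identity on $Q_1$. By the uniqueness in Proposition 5.2 it coincides with ours.

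Our construction is also effective. As soon as $p^{n\deg f}>-v(\xi)$, the proof gives $\chi^{-1}(\xi)=\bar f^{\,n}\eta$ for any $\eta$ with $f^n\eta=\xi$.

## 6. The image of inertia

Let $M$ be a finitely generated $A$-submodule of $(P,\psi)$. It is torsion free by (3.1), and hence projective. We study

$$\rho_M\colon J\longrightarrow\operatorname{Hom}_A(M,T),\qquad\gamma\longmapsto[\ \cdot\ ,\gamma)_\psi.$$

Let $\overline M\subset P$ be the left $R$-submodule generated by $\chi^{-1}(M)$. It is finitely generated, so its set of breaks

$$S:=\{\,j\ge0\mid\overline M\cap W_{j+1}\neq\overline M\cap W_j\,\}$$

is a finite subset of $N$. Put $S_i:=\{j\in S\mid j\ge i\}$.

**Lemma 6.1.** *The $R$-module $\overline M$ has a basis $(m_j)_{j\in S}$ of the form*

$$m_j=\sum_{l\in N,\ l\le j}h_{jl}\,\xi_l\qquad\text{with }h_{jl}\in R^\circ\text{ and }h_{jj}\ne0.$$

**Proof.** For $j\in S$ the quotient $(\overline M\cap W_{j+1})/(\overline M\cap W_j)$ is a nonzero $R$-submodule of $W_{j+1}/W_j\cong R^\circ$. It is finitely generated because $R$ is left noetherian. Multiplication by a power of $s$ turns it into a left ideal of $R$, so it is free of rank one. Lifting one generator for each $j\in S$ gives the basis. $\square$

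**Lemma 6.2.** *Composition with $\chi^{-1}\colon M\to\overline M$ embeds $\operatorname{Hom}_R(\overline M,T)$ as a direct summand of the $\Lambda$-module $\operatorname{Hom}_A(M,T)$. It has a complement isomorphic to $T^r$, where $r=\operatorname{rank}_AM-\operatorname{rank}_R\overline M\ge0$.*

**Proof.** Let $A$ act on $R$ from the right through $\bar\psi$. The $R$-module $R\otimes_AM$ is finitely generated projective, hence free. Tensoring with $R/\tau R=k$ shows that its rank is $\operatorname{rank}_AM$.

By Lemma 6.1 the surjection $R\otimes_AM\to\overline M$, $h\otimes m\mapsto h\chi^{-1}(m)$ splits. Thus $R\otimes_AM\cong\overline M\oplus R^r$. Now apply $\operatorname{Hom}_R(\ \cdot\ ,T)$ and use Lemma 3.7. $\square$

**Theorem 6.3.**

*(a) The image $\rho_M(J)$ has finite index in the direct summand $\operatorname{Hom}_R(\overline M,T)$. It is a free $\Lambda$-module of rank $d\cdot\operatorname{rank}_R\overline M$.*

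*(b) It is open in $\operatorname{Hom}_A(M,T)$ if and only if $\operatorname{rank}_R\overline M=\operatorname{rank}_AM$. This holds in particular when $\operatorname{rank}_AM=1$.*

*(c) For every $i\ge0$ the $\Lambda$-module $\rho_M(J^i)$ is free of rank $d\cdot|S_i|$. It thus vanishes exactly when $\overline M\subset W_i$, and in particular for all large $i$.*

*(d) The quotient $\rho_M(J^i)/\rho_M(J^{i+1})$ is free of rank $d$ over $\Lambda$ if $i\in S$, and finite otherwise.*

**Proof.** By Theorem 5.3 we have $\rho_M(\gamma)(m)=[\chi^{-1}(m),\gamma)$. So $\rho_M(\gamma)$ lies in $\operatorname{Hom}_R(\overline M,T)$, where it is the restriction of $[\ \cdot\ ,\gamma)$. Identify $J$ with $T^N$ by Theorem 4.3, and $\operatorname{Hom}_R(\overline M,T)$ with $T^S$ by Lemma 6.1. Then $\rho_M$ becomes

$$T^N\longrightarrow T^S,\qquad(z_l)_{l\in N}\longmapsto\Bigl(\sum_{l\le j}h_{jl}\,z_l\Bigr)_{j\in S},$$

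and $J^i$ is defined by the equations $z_l=0$ for $l<i$. Hence $\rho_M(J^i)\subset T^{S_i}$.

On the subgroup $T^{S_i}\subset J^i$, the map is a square triangular matrix with diagonal entries $h_{jj}\neq0$. Its cokernel in $T^{S_i}$ is finite by Proposition 4.1(c). So $\rho_M(J^i)$ is a compact submodule of finite index in $T^{S_i}\cong\Lambda^{d|S_i|}$.

Such a submodule is the product of its components over the discrete valuation rings $B_{\mathfrak q}$, and each component is free of rank $d|S_i|$. This proves (c), and the case $i=0$ proves (a). Since $T$ is infinite, (b) follows from (a) and Lemma 6.2.

If $i\notin S$, then $S_i=S_{i+1}$, so the quotient in (d) is finite. If $i\in S$ and $z\in J^i$, the $i$-th coordinate of $\rho_M(z)$ is $h_{ii}z_i$. By Proposition 4.1(c) it vanishes exactly when $z\in J^{i+1}$. So $\rho_M$ maps $J^i/J^{i+1}\cong T$ isomorphically onto the quotient in (d). $\square$

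It remains to recall why $\rho_M$ describes the action of inertia. Let $\varphi\colon A\to\mathcal O_K[\tau]$ be a Drinfeld module whose reduction has positive rank, and put $T^\circ_{\rm ad}(\varphi):=\operatorname{Hom}_A(F/A,(Q,\varphi))$.

Tate uniformization [Dr, §7] provides a module $\psi$ of good reduction and an everywhere convergent series $e\in\mathcal O_K[[\tau]]$ with $e\equiv1\bmod\pi$ and $e\psi_a=\varphi_ae$ for all $a$. The map $e\colon\Omega\to\Omega$ is surjective, and its kernel $M$ is a finitely generated $A$-module with $M\cap\mathcal O=0$. After a finite extension of $K$ we have $M\subset K$. We assume this and regard $M$ as a submodule of $(P,\psi)$. Put $A_{\rm ad}:=\varprojlim A/(a)$.

**Proposition 6.4.** *There is an exact sequence*

$$0\longrightarrow T\longrightarrow T^\circ_{\rm ad}(\varphi)\longrightarrow M\otimes_AA_{\rm ad}\longrightarrow0.$$

*For $\gamma\in I$, the endomorphism $\gamma-1$ of the middle term is induced by the $A_{\rm ad}$-linear extension of $\rho_M(\gamma)\colon M\to T$.*

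**Proof.** The series $e$ is invertible in $\mathcal O_K[[\tau]]$, so it maps $\mathfrak m$ bijectively to itself. It therefore gives an exact sequence $0\to M\to(Q,\psi)\to(Q,\varphi)\to0$, and it induces the identity on $\bar k$. For $a\ne0$, the snake lemma and (3.2) give an exact sequence of finite groups

$$0\longrightarrow\ker\bar\psi_a\longrightarrow\ker(\varphi_a|Q)\longrightarrow M/aM\longrightarrow0.$$

An element $e(\eta)$ of the middle group maps to the class of $m:=\psi_a\eta$, and

$$(\gamma-1)\,e(\eta)=e(\gamma\eta-\eta)=\delta_{\psi_a}(m,\gamma).$$

Passing to the inverse limit over $a$ proves both claims. $\square$

This completes the proof of the main result.

## 7. Some further consequences

We first obtain perfectness in the other variable, which is [MP, Thm. 6.12].

**Theorem 7.1.** *The pairing $[\ ,\ )$ induces an isomorphism*

$$\Lambda\,\widehat\otimes_B\,P:=\varprojlim_nP/(s^n-1)P\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}^{\rm cont}_\Lambda(J,T).$$

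*Under it, $\Lambda\otimes_BW_i$ corresponds to the homomorphisms vanishing on $J^i$.*

**Proof.** By Theorem 4.3 and Proposition 4.1(b), the map $P/(s^n-1)P\to\operatorname{Hom}^{\rm cont}_\Lambda(J,k_n)$ is the direct sum, over $j\in N$, of copies of the action map $R^\circ/(s^n-1)\to\operatorname{End}_B(k_n)$. This action map is bijective. Indeed, every additive endomorphism of $k_n$ is uniquely of the form $\sum_{l=0}^{nd-1}u_l\tau^l$ with $u_l\in k_n$, and it commutes with $s$ exactly when all $u_l$ lie in $k$.

The summands with $j<i$ give the homomorphisms vanishing on $J^i$. Now take the limit over $n$. $\square$

Next, Lemma 4.2 extends to an arbitrary $\psi$ of good reduction.

**Proposition 7.2.** *Every $c\in k_n$ has a lift $\tilde c\in k_n[[\pi]]$ such that*

$$\langle c,[\xi,\gamma)_\psi\rangle=\partial_{\tilde c\xi}(\gamma)\qquad\text{for all }\xi\in K,\ \gamma\in I.$$

**Proof.** Choose $a\neq0$ and $h\in R$ with $\bar\psi_a=(s^n-1)h$, and put $\bar g:=(1+\tau+\dots+\tau^{nd-1})\,c\,h$. Then $c\bar\psi_a=\wp\,\bar g$, and $\langle c,t\rangle=\bar g(t_{\bar\psi_a})$ for all $t\in T$.

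Over an integral domain of characteristic $p$, a polynomial $\sum_{l=0}^mu_l\tau^l$ has the form $\wp\,g$ if and only if $\sum u_l^{p^{m-l}}=0$, and then $g$ is unique. This follows from the recursion $g_l=g_{l-1}^p-u_l$ for the coefficients of $g$.

Write $\psi_a=\sum_{l=0}^mf_l\tau^l$. By this criterion, $c$ is a root modulo $\pi$ of $\sum(f_lX)^{p^{m-l}}$, whose derivative is the unit $f_m$. Hensel's lemma lifts $c$ to a root $\tilde c\in k_n[[\pi]]$. Then $\tilde c\psi_a=\wp\,g$ for some $g\in k_n[[\pi]][\tau]$ with reduction $\bar g$.

If $\psi_a\eta=\xi$ in $\Omega$, then $\wp(g\eta)=\tilde c\xi$, and hence $\partial_{\tilde c\xi}(\gamma)=g(\gamma\eta-\eta)$. Reducing modulo $\mathfrak m$ gives the formula. $\square$

**Corollary 7.3.**

*(a) If $\xi\in K$ has valuation $-i<0$, then $[\xi,\ \cdot\ )_\psi$ vanishes on $J^{i+1}$. If moreover $p\nmid i$, it induces an isomorphism $J^i/J^{i+1}\xrightarrow{\sim}T$.*

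*(b) Let $M$ be generated by the classes of $u_1,\dots,u_r\in K$, and embed $\operatorname{Hom}_A(M,T)$ in $T^r$ by evaluation. Then $\rho_M(J)$ is the annihilator of*

$$\bigl\{(c_1,\dots,c_r)\in\bar k^{\,r}\ \big|\ \tilde c_1u_1+\dots+\tilde c_ru_r\in\wp(K^{\rm nr})\bigr\}.$$

**Proof.** In (a), let $\alpha\pi^{-i}$ be the leading term of $\xi$. For every $c\in\bar k$ the element $\tilde c\xi-c\alpha\pi^{-i}$ has valuation greater than $-i$. So its character vanishes on $J^i$, by Lemma 2.2 and its proof. By Proposition 7.2 and Lemma 4.2 it follows that $[\xi,\gamma)_\psi=\alpha\,[\pi^{-i},\gamma)$ for all $\gamma\in J^i$. Theorem 4.3 now gives the claim.

In (b), Proposition 7.2 shows that the displayed set is the annihilator of the closed subgroup $\rho_M(J)$ of $T^r$. The claim follows by duality. $\square$

**Remark 7.4.** Part (a) is [MP, Thm. 11.4]. Part (b) describes the image in terms of $\psi$ and $M$ alone; compare [MP, Rem. 12.10]. The lifts $\tilde c$ are torsion points of the adjoint of $\psi$, and the factorization $\tilde c\psi_a=\wp\,g$ is the one underlying the pairing of Elkies and Poonen [Po].
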